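# Decay and survival under harmonic point forcing: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle on the line, bound by the potential $-2\delta(x)$ and driven by one or two delta functions of strength $\pm 2r\sin\omega t$ placed at distance $a$ from the origin. Rokhlenko, Costin and Lebowitz found that the bound state decays for almost all $(r,\omega,a)$ but survives on certain surfaces, and that even a free particle can be trapped. We give a short, complete proof. Unitarity bounds the outgoing wave at positive energies, and finitely many steps of a recurrence carry this bound to any other energy. A stabilizing amplitude is the inverse norm of an explicit Jacobi matrix. An alternating series shows that the corresponding Floquet state overlaps the initial state.

PACS: 03.65.Db; 03.65.Ge; 32.80.Fb

## 1. Introduction

A bound particle in a periodic field can absorb enough quanta to reach the continuum, so one expects it to escape. At finite field strength, interference may prevent this. Rokhlenko, Costin and Lebowitz [1] exhibited both outcomes in a model built from delta functions.

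Their proof is given in outline and follows the method of [2,3], which has also been applied to other potentials [4,5]. The Laplace transformed equation is treated as an infinite system and inverted by the analytic Fredholm theorem. Its poles and branch points need separate regularizations, after which the inversion contour is deformed. The exceptional parameters are located by analyzing a continued fraction. The general scattering theory for periodic Hamiltonians [6] also rests on inverting an operator family up to the real axis.

Here we prove the result without these steps. To find the long time behavior we invert only a matrix of size at most two, and the argument is the same for all parameters, resonant or not.

## 2. The model

In units with $\hbar=2m=1$ the equation is

$$i\partial_t\psi=[H_0+r\sin(\omega t)\,U]\psi,\qquad H_0=-\partial_x^2-2\beta\delta(x),\tag{1}$$

where $r,\omega,a>0$. With $\delta_a=\delta(x-a)$, the forcing is $U_1=2\delta_a$ or $U_2=2\delta_a-2\delta_{-a}$, and $S$ denotes its support. For $\beta=1$, $H_0$ has the single bound state $u_b=e^{-|x|}$, of energy $-1$. For $\beta=0$ the undriven particle is free.

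The Hamiltonians in (1) are uniformly bounded below, and their quadratic forms have the common domain $H^1(\mathbb R)$ and are smooth in $t$. Kisyński's theorem [7] therefore gives a strongly continuous unitary family $W(t)$ such that, for $v\in H^1$, $W(t)v$ is the unique solution in $C(\mathbb R,H^1)\cap C^1(\mathbb R,H^{-1})$ with initial value $v$. Beyond this we use only textbook analysis.

Put $T=2\pi/\omega$ and $M=W(T)$, so that $W(t+T)=W(t)M$. The eigenvectors of $M$ are the Floquet bound states. Let $\Pi$ be the orthogonal projection on their closed span. For $\beta=1$ the survival probability is $|\theta(t)|^2$, where

$$\theta(t)=e^{-it}\langle u_b,W(t)u_b\rangle .$$

We call $E$ a *cavity level* if it is an eigenvalue of $H_0$ with Dirichlet conditions on $S$, in the interval $(-\infty,a)$ for $U_1$ and in $(-a,a)$ for $U_2$. These levels are simple, exceed $-\beta$ and are analytic in $a$. Finitely many lie below any bound.

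- For $U_1$ a level is $E=-\kappa^2$ with $\kappa=\beta(1-e^{-2a\kappa})>0$. There is exactly one if $\beta=1$ and $a>1/2$, and none otherwise.
- For $U_2$ each eigenfunction is even or odd. The odd levels are $E=(\pi N/a)^2$, $N=1,2,\dots$

**Theorem.**

(i) *For all parameters and all $\psi_0\in L^2$, $W(t)(1-\Pi)\psi_0\to0$ weakly as $t\to\infty$.*

(ii) *Every eigenvalue of $M$ equals $e^{-iET}$ for a cavity level $E<\omega$. For fixed $\omega,a$, each bounded interval contains only finitely many $r>0$ for which $M$ has an eigenvalue. For $\beta=1$, $\theta(t)\to0$ for all other $r$. In particular this holds for small $r$, for almost all $(r,\omega,a)$, and always for $U_1$ with $a\le1/2$.*

(iii) *If $E$ is a cavity level and $\omega>E+\beta$, then $e^{-iET}$ is an eigenvalue of $M$ at an amplitude $r=r_E(\omega,a)$, which is a real analytic function given by (14) below.*

(iv) *Let $\beta=1$, and let $E$ be the level of $U_1$ or an odd level of $U_2$. Then $\theta(t)\not\to0$ on the whole surface $r=r_E(\omega,a)$, $\omega>E+1$. For $U_1$ we have there*

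$$\theta(t)=e^{-i(1+E)t}F(\omega t)+o(1),\tag{2}$$

*with $F$ continuous and $2\pi$-periodic and $F(0)>0$. For $U_2$, every $\omega>1$ and every $N$, (2) holds for all $a$ in an open interval with left endpoint $\pi N/\sqrt{\omega-1}$.*

(v) *Let $\beta=0$, $U=U_2$ and $r=r_E$. For every $\psi_0$ not orthogonal to the state constructed in (iii), the probability of some bounded interval stays above a positive constant for all time.*

This contains the decay, stabilization and trapping statements of [1], whose parameter $g_0$ is $-1-E$. That paper also computes approximate decay laws for small $r$, with an exponential stage and a $t^{-3}$ tail. We do not treat rates of decay here.

Several of our devices have precedents. The estimate (7) adapts one of Komech and Komech [8] for Klein–Gordon fields with point oscillators. The Tauberian step is Ingham's [9], and removing singular frequencies by a polynomial in $M$ is in the spirit of Katznelson and Tzafriri [10]. The vanishing of open channels appears in [3,4]. The one-sided Floquet solution with alternating parity comes from [1], and our treatment of it is a Birman–Schwinger and Perron–Frobenius argument. Cavity modes between driven impurities have recently been studied numerically and perturbatively in [11].

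## 3. Long time behavior

*The transformed equation.* For $v\in L^2$ let $\phi(z)=\int_0^Te^{izt}W(t)v\,dt$. Then $\phi(z)\in H^1$ and

$$(H_0-z)\phi(z)=\frac{ir}{2}U[\phi(z+\omega)-\phi(z-\omega)]+i(e^{izT}M-1)v.\tag{3}$$

For $v\in H^1$ this is (1) integrated by parts. On each interval cut out by the points $0,\pm a$, (3) bounds the $L^2$ norm of $\partial_x^2\phi(z)$ by $C_z\|v\|$. Hence $\|\phi(z)\|_{H^1}\le C_z'\|v\|$, and (3) extends to all $v\in L^2$.

Let $\kappa=\sqrt{-z}$ with $\operatorname{Re}\kappa>0$. The resolvent $R(z)=(H_0-z)^{-1}$ has the kernel

$$G(x,x';z)=\frac1{2\kappa}\Big[e^{-\kappa|x-x'|}+\frac{\beta}{\kappa-\beta}e^{-\kappa(|x|+|x'|)}\Big].\tag{4}$$

For $s=0,\pm1$ put $g_s(z)=G(a,a;z)+sG(a,-a;z)$. Then

$$g_s(z)=\frac1{2\kappa}\Big[1+\Big(s+\frac{(1+s)\beta}{\kappa-\beta}\Big)e^{-2a\kappa}\Big]=\int\frac{d\mu_s(\lambda)}{\lambda-z},\tag{5}$$

where $\mu_s$ is the spectral measure of $H_0$ for $(1+s^2)^{-1/2}(\delta_a+s\delta_{-a})$. It consists of a nonzero positive measure on $[0,\infty)$ and, if $\beta=1$ and $s\ne-1$, an atom at $-1$. Thus $g_s\neq0$ for $\operatorname{Im}z>0$, and $g_s$ is positive and increasing on $(-\infty,-\beta)$.

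By density it suffices to prove (i) for compactly supported $\psi_0$ of norm one. Let $\psi(t)=W(t)\psi_0$, and for $z=E+i\epsilon$ with $\epsilon>0$ let $\hat\psi(z)=\int_0^\infty e^{izt}\psi(t)dt$. Write $Y(z)$ for the vector of values of $\hat\psi(z)$ on $S$. The choice $v=(1-e^{izT}M)^{-1}\psi_0$ gives $\phi=\hat\psi$ at $z$ and $z\pm\omega$, so (3) becomes

$$\hat\psi(z)=-iR(z)\psi_0+w(z),\qquad w(z)=ir\sum_{x'\in S}\operatorname{sgn}(x')\,G(\cdot,x';z)\,[Y_{x'}(z+\omega)-Y_{x'}(z-\omega)].\tag{6}$$

Let $Y^0(z)$ be the restriction of $-iR(z)\psi_0$ to $S$.

*Positive energies.* The function $w$ is the transform of $\psi(t)-e^{-itH_0}\psi_0$, which has norm at most 2. Plancherel's theorem gives $\int\|w(E+i\epsilon)\|^2dE\le4\pi/\epsilon$.

On each of the half-lines $\pm x\ge a$, $w$ is a multiple of $e^{-\kappa|x|}$. So $\|w\|^2\ge|Y-Y^0|^2/(2\operatorname{Re}\kappa)$. For $E>0$ we have $\epsilon=2\operatorname{Re}\kappa\,|\operatorname{Im}\kappa|\ge2\sqrt E\operatorname{Re}\kappa$. Therefore

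$$\int_0^\infty\sqrt E\;|(Y-Y^0)(E+i\epsilon)|^2\,dE\le4\pi\qquad\text{for all }\epsilon>0.\tag{7}$$

Call a function of $z=E+i\epsilon$ *tame* on an interval $I$ if its norm in $L^2(I,dE)$ is bounded for $0<\epsilon<1$. By (4) and (7), $Y$ is tame on every compact interval in $(0,\infty)$.

*Lower energies.* The matrix $\mathcal G=(G(x,x'))_{x,x'\in S}$ is the number $g_0$ for $U_1$, and has the eigenvalues $g_{\pm1}$ for $U_2$. Restricting (6) to $S$ and putting $\sigma=\operatorname{diag}(\operatorname{sgn}x')$, we get

$$Y(z-\omega)=Y(z+\omega)+\frac ir\,\sigma\,\mathcal G(z)^{-1}[Y(z)-Y^0(z)].\tag{8}$$

The coefficients $\mathcal G^{-1}$ and $\mathcal G^{-1}Y^0$ are meromorphic in the whole $\kappa$-plane, and are regular for $\operatorname{Im}z>0$ and for $z<-1$. So their singularities in the quadrant $\operatorname{Im}z\ge0$, $\operatorname{Re}z\le2\omega$ lie in a finite real set $Z$, in which we include $0$ and $-1$. For some integer $m\ge1$ they are $O(|z-\lambda|^{-m})$ near each $\lambda\in Z$. Define the $\omega$-periodic function

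$$p(z)=\prod_{\lambda\in Z}\big(1-e^{i(z-\lambda)T}\big)^m .$$

Suppose that $\operatorname{Re}z+n\omega\in[\omega,2\omega]$ with $n\geq 1$. Then $n$ applications of (8) express $Y(z)$ as an affine function of the tame quantities $Y(z+n\omega)$ and $Y(z+(n+1)\omega)$. Its coefficients are finite sums of products. Each product contains at most one coefficient of (8) from each of the points $z+\omega,\dots,z+n\omega$. A given $\lambda\in Z$ is near at most one of these points, so $p(z)$ cancels all the singularities.

Thus $pY$ is tame on every bounded interval. Since $pG$ is bounded for bounded $x,x',z$, (6) shows that the same is true of $p^2\langle f,\hat\psi\rangle$ for each compactly supported $f\in L^2$.

*Return to the time variable.* Write $p^2=\sum_{j=0}^Lp_je^{ijzT}$ and put $P=\sum_jp_jM^{-j}$. Then $p^2\langle f,\hat\psi\rangle$ is the transform of the bounded function

$$h(t)=\sum_{j:\ jT\le t}p_j\langle f,\psi(t-jT)\rangle .$$

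For $t\ge LT$ we have $h(t)=\langle f,W(t)P\psi_0\rangle$. This is uniformly continuous, because $h(\tau+nT)=\langle W(\tau)^*f,M^nP\psi_0\rangle$ and $W(\tau)^*f$ is continuous on $[0,2T]$.

Take a Schwartz function $\rho$ with integral one and compactly supported Fourier transform. By tameness and Plancherel's theorem, $\rho*(e^{-\epsilon t}h)$ is bounded in $L^2$ as $\epsilon\to0$. Fatou's lemma gives $\rho*h\in L^2$. This function also has a bounded derivative, so it tends to zero. Replacing $\rho(t)$ by $\nu\rho(\nu t)$ and letting $\nu\to\infty$, we conclude from uniform continuity that $h(t)\to0$.

The functions $f$ are dense, so $PM^n\psi_0\to0$ weakly. Hence $\langle u,M^n\psi_0\rangle\to0$ for all $u\in\overline{\operatorname{Ran}P^*}=(\ker P)^\perp$. Since $P$ is a nonzero polynomial in the unitary operator $M^{-1}$, its kernel is spanned by eigenvectors of $M$. Therefore $M^n(1-\Pi)\psi_0\to0$ weakly. The convergence is uniform against the compact set $\{W(\tau)^*f:0\le\tau\le T\}$, which proves (i).

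## 4. Decay of the bound state

*Floquet states come from cavity levels.* Let $Mv=e^{-iET}v$ with $v\ne0$, and put $E_n=E-n\omega$. The periodic function $e^{iEt}W(t)v$ has Fourier coefficients $\phi(E_n)/T$, which we write as $i^n\varphi_n$. They are bounded in $L^2$ and not all zero. By (3),

$$(H_0-E_n)\varphi_n=\frac r2U(\varphi_{n-1}+\varphi_{n+1}).\tag{9}$$

For $U_2$ this system is invariant under $\varphi_n(x)\mapsto(-1)^n\varphi_n(-x)$. Passing to a nonzero symmetric or antisymmetric part, we may assume that $\varphi_n$ has parity $s_n=\pm1$, with $s_{n+1}=-s_n$. For $U_1$ we set $s_n=0$. With $y_n=\varphi_n(a)$, both cases read

$$(H_0-E_n)\varphi_n=r(y_{n-1}+y_{n+1})(\delta_a+s_n\delta_{-a}).\tag{10}$$

If $E_n\ge0$, square integrability forces $\varphi_n=0$ for $x\geq a$, so $y_n=0$. The $y_n$ cannot all vanish, since $H_0$ has no eigenfunction that vanishes at $a$. Shifting $E$ by a multiple of $\omega$, we arrange that $y_n=0$ for $n\le0$ and $y_1\ne0$. Then $E<\omega$, and $\chi=\varphi_0/(ry_1)$ satisfies

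$$(H_0-E)\chi=\delta_a+s_0\delta_{-a},\qquad \chi|_S=0.\tag{11}$$

Outside the cavity, $\chi$ is an $L^2$ solution of $-\chi''=E\chi$ on a half-line with zero boundary value, so it vanishes there. Since $\chi\ne0$, $E$ is a cavity level. For $U_2$ its parity is $s_0$.

In particular $M$ has finitely many eigenvalues $e^{-iET}$. Let $\Pi_E$ be their projections. By (i),

$$\theta(t)=\sum_Ee^{-i(1+E)t}F_E(\omega t)+o(1),\qquad F_E(\omega t)=e^{iEt}\langle u_b,W(t)\Pi_Eu_b\rangle,\tag{12}$$

with one term for each eigenvalue. Each $F_E$ is continuous and $2\pi$-periodic, and $F_E(0)=\|\Pi_Eu_b\|^2$.

*The exceptional amplitudes are discrete.* Put $k_n=g_{s_n}(E_n)$ for $n\ge1$ and $k_n=0$ for $n\le0$. Solving (10) for $n\ge1$, in the appropriate parity sector for $U_2$, gives

$$y_n=rk_n(y_{n-1}+y_{n+1}),\qquad k_n=O(n^{-1/2}).\tag{13}$$

This also holds trivially for $n\le0$. For $n\ge1$ the exponential tail of $\varphi_n$ gives $|y_n|^2\le2\sqrt{-E_n}\,\|\varphi_n\|^2$. Each use of (13) improves this bound on $y_n$ by a factor $n^{-1/2}$. So $y_n$ decays faster than every power of $n$.

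There may be one index $m\ge1$ for which $E_m=-1$ is a pole of $g_{s_m}$, and that row of (13) must be replaced. Pairing (10) with $u_b$ then gives $y_{m-1}+y_{m+1}=0$. Adding rows $m\pm1$, we obtain

$$(k_{m-1}+k_{m+1})\,y_m=-k_{m-1}y_{m-2}-k_{m+1}y_{m+2}.$$

The coefficient on the left is positive. For $m=1$ it is $k_2$. For $m\ge2$ it is $g_s(-1+\omega)+g_s(-1-\omega)$ with $s=s_{m+1}$ and $-1+\omega<0$. In this sum the contributions of the atom in (5) cancel and the rest is positive. Inserting (13) for $y_{m\pm2}$, we express $y_m$ as $r$ times a fixed combination of $y_{m\pm1}$ and $y_{m\pm3}$.

In every case $y=rKy$, where the band matrix $K$ does not depend on $r$ and has entries tending to zero. Thus $1/r$ is an eigenvalue of a compact operator on $\ell^2$. For fixed $\omega,a$ there is one such operator for each of the finitely many levels $E<\omega$. Their eigenvalues are bounded and accumulate only at zero, so each bounded interval contains finitely many exceptional $r$.

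The entries of $K$ are Borel functions of $(\omega,a)$. Hence the condition $\inf_{\|y\|=1}\|y-rKy\|=0$ defines a Borel set of parameters, and this set has measure zero by Fubini's theorem. Together with (12), this proves (ii).

## 5. Survival of the bound state

*The stabilizing amplitude.* Let $E$ be a cavity level with $\omega>E+\beta$. Normalize its eigenfunction $\chi$ by $\chi'(a-)=1$ and extend it by zero. Then (11) holds, with $s_0=0$ for $U_1$ and with $s_0$ the parity of $\chi$ for $U_2$. Put $s_n=(-1)^ns_0$. For $n\ge1$ we have $E_n<-\beta$, so $k_n>0$. Define

$$J=\begin{pmatrix}0&\sqrt{k_1k_2}&&\\ \sqrt{k_1k_2}&0&\sqrt{k_2k_3}&\\ &\sqrt{k_2k_3}&0&\ddots\\ &&\ddots&\ddots\end{pmatrix},\qquad r_E=\frac1{\|J\|}.\tag{14}$$

The matrix $J$ is compact and symmetric, with nonnegative entries. Its quadratic form therefore attains the value $\|J\|$ at a nonnegative unit vector $\xi$, and $J\xi=\|J\|\xi$. A zero entry of $\xi$ would force its neighbors to vanish, so all $\xi_n>0$. The eigenvalue is simple because $\xi_1$ determines the other entries. By (5), $J$ is analytic in $(\omega,a)$, and hence so is $r_E$.

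For $r=r_E$, the numbers $y_n=\sqrt{k_n}\,\xi_n$, with $y_n=0$ for $n\le0$, solve (13) and so decay rapidly. Set $\varphi_n=0$ for $n<0$ and

$$\varphi_0=ry_1\chi,\qquad \varphi_n=r(y_{n-1}+y_{n+1})R(E_n)(\delta_a+s_n\delta_{-a})\quad(n\ge1).$$

These real functions satisfy $\varphi_n(a)=y_n$, solve (9) and decay rapidly in $H^1$. So $\sum_ni^ne^{-iE_nt}\varphi_n$ is a nonzero solution of (1). Its initial value $v=\sum_ni^n\varphi_n$ satisfies $Mv=e^{-iET}v$. This proves (iii).

*Overlap with the initial state.* Assume the hypotheses of (iv), so that $s_1$ is $0$ or $1$. Put $d_n=n\omega-1-E$, which is positive for $n\ge1$ and negative for $n\le0$. Pairing (10) with $u_b$ gives

$$d_n\langle u_b,\varphi_n\rangle=r(1+s_n)e^{-a}(y_{n-1}+y_{n+1}).$$

Only odd $n$ contribute to the imaginary part of $\langle u_b,v\rangle$. Collecting their terms, we find

$$\operatorname{Im}\langle u_b,v\rangle=2\omega r(1+s_1)e^{-a}\,(q_2-q_4+q_6-\cdots),\qquad q_n=\frac{y_n}{d_{n-1}d_{n+1}}>0.\tag{15}$$

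We show that $q_2>q_4>\cdots$, which makes (15) positive. For odd $m$ let $D_m=y_{m+1}-y_{m-1}$. For odd $m\ge3$, the inequality $q_{m+1}<q_{m-1}$ is equivalent to

$$d_{m-2}D_m<4\omega\,y_{m-1}.\tag{16}$$

This is clear if $D_m\le0$, so suppose $D_m>0$.

Applying (13) twice gives, for even $n\ge2$,

$$k_{n+1}D_{n+1}-k_{n-1}D_{n-1}=\Big[\frac1{r^2k_n}-2k_{n-1}-2k_{n+1}\Big]y_n .$$

By (5) we have $k_{j+2}<k_j$, so the bracket increases with $n$. Once the sequence $k_1D_1,k_3D_3,\dots$ has increased, it therefore keeps increasing. As it tends to zero, it is negative from then on. Since $D_m>0$, it follows that $k_jD_j\ge k_mD_m$ for odd $j\le m$.

Also by (5), the quantity $d_jk_j=\int d_j(\lambda+1+d_j)^{-1}d\mu_{s_1}(\lambda)$ is nondecreasing in odd $j\geq 1$. Dividing, we get $D_j/d_j\ge D_m/d_m$. Now sum over $j=1,3,\dots,m-2$, using $4\omega d_j=d_{j+2}d_j-d_jd_{j-2}$:

$$4\omega\,y_{m-1}=4\omega\sum_jD_j\ \ge\ \frac{D_m}{d_m}\,(d_md_{m-2}-d_1d_{-1})\ >\ d_{m-2}D_m .$$

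This is (16). Hence $\langle u_b,v\rangle\ne0$ and $F_E(0)>0$. By (12), the Cesàro means of $e^{i(1+E)nT}\theta(nT)$ tend to $F_E(0)$. So $\theta(t)\not\to0$.

*A single frequency.* For $U_1$ there is only one cavity level, so (12) reduces to (2).

For $U_2$ fix $\omega>1$, take $E=(\pi N/a)^2$, and let $a$ decrease to $\pi N/\sqrt{\omega-1}$. Then $E_1\uparrow-1$, so $k_1\to\infty$ while $k_2$ has a positive limit. Hence $r_E\le(k_1k_2)^{-1/2}\to0$.

For any other level $E'<\omega$, the coefficients in (13) stay bounded by a common constant $C$. Indeed, (5) shows that $g_{-1}$ is bounded on $(-\infty,0)$, and that $g_1$ is bounded there away from $-1$, locally uniformly in $a$. For $n\ge2$ we have $E'-n\omega<-\omega<-1$. For $n=1$, the function $g_1$ occurs only if $E'$ is another odd level. In that case $|E'-E|\ge3\pi^2/a^2$, which keeps $E'-\omega$ away from $-1$.

Taking the largest $|y_n|$ in (13), we see that a Floquet state belonging to $E'$ requires $r\ge1/(2C)$. Once $r_E<1/(2C)$, the sum (12) has a single term. This completes the proof of (iv).

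## 6. Trapping without a binding potential

For $\beta=0$ and $U=U_2$, the cavity levels are $E=(\pi N/2a)^2$. Whenever $\omega>E$, part (iii) gives a Floquet state $v$ at $r=r_E$.

Let $\|\psi_0\|=\|v\|=1$ and $c=|\langle v,\psi_0\rangle|>0$. Up to phases, the vectors $W(t)v$ form a compact subset of $L^2$. So there is a bounded interval $I$ outside which they all have norm at most $c/2$. Unitarity gives $|\langle W(t)v,\psi(t)\rangle|=c$, and therefore

$$\int_I|\psi(x,t)|^2dx\ge c^2/4\qquad\text{for all }t .$$

This proves (v). By (i) and (ii), $\psi(t)$ differs from a finite sum of Floquet solutions by a term tending weakly to zero. A single oscillating delta function cannot trap a free particle, since it has no cavity level.

## 7. Concluding remarks

The particle can survive only when the lowest channel on which the forcing points are nodes carries a standing wave in the cavity. This fixes the quasienergy. The closed channels below it then select the amplitude through a linear eigenvalue problem.

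The two inequalities imposed on $k_1,k_2,k_3$ in Eq. (10) of [1] are not needed, and the stabilizing surfaces extend to arbitrarily high frequency. For $U_1$, stabilization is possible exactly when $a>1/2$.

## References

[1] A. Rokhlenko, O. Costin and J. L. Lebowitz, J. Phys. A **35**, 8943 (2002); arXiv:math-ph/0608031.

[2] O. Costin, J. L. Lebowitz and A. Rokhlenko, J. Phys. A **33**, 6311 (2000).

[3] O. Costin, R. D. Costin, J. L. Lebowitz and A. Rokhlenko, Commun. Math. Phys. **221**, 1 (2001).

[4] O. Costin, R. D. Costin and J. L. Lebowitz, J. Stat. Phys. **116**, 283 (2004); arXiv:math-ph/0608030.

[5] M. Correggi, G. F. Dell'Antonio, R. Figari and A. Mantile, Commun. Math. Phys. **257**, 169 (2005).

[6] K. Yajima, J. Math. Soc. Japan **29**, 729 (1977); J. S. Howland, Indiana Univ. Math. J. **28**, 471 (1979).

[7] J. Kisyński, Studia Math. **23**, 285 (1964), Sec. 8; see also B. Simon, *Quantum Mechanics for Hamiltonians Defined as Quadratic Forms* (Princeton University Press, 1971), Sec. II.7.

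[8] A. I. Komech and A. A. Komech, Arch. Ration. Mech. Anal. **185**, 105 (2007); for several oscillators, arXiv:math/0702660.

[9] A. E. Ingham, Proc. London Math. Soc. (2) **38**, 458 (1935).

[10] Y. Katznelson and L. Tzafriri, J. Funct. Anal. **68**, 313 (1986).

[11] V. Bruno, C. Kollath, R. Citro and A. Sheikhan, arXiv:2605.31592 (2026).
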